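# Coexistence of fitness-dependent and random dispersers under arbitrarily strong advection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two competitors with the same population dynamics in a heterogeneous, time-independent habitat. Both diffuse, and one of them also climbs the gradient of its fitness at rate $\alpha$. For large $\alpha$ this strategy is nearly ideal free, and the known results on steady states suggest that it should always eliminate the random disperser. We prove that this is false. In every smooth bounded domain of dimension at least two we construct a smooth resource function, independent of $\alpha$, such that for all large $\alpha$ both species persist and oscillate from an open set of initial data. The proof combines a Hopf bifurcation in a nonlocal limiting system with estimates that are uniform in $\alpha$. These estimates show that the oscillation keeps moving the fitness-dependent species from favourable sites into a sink.

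## 1. Introduction

Which way of moving is favoured by selection is a basic question in spatial ecology. It is usually studied by letting two populations compete when they differ in nothing but their dispersal. If one of them moves randomly, the model takes the form

$$
u_t=-\nabla\cdot J+u(m(x)-u-v),\qquad v_t=\nu\Delta v+v(m(x)-u-v). \tag{1.1}
$$

Here $u,v$ are the densities in a smooth bounded domain $\Omega\subset\mathbb R^N$, $m$ is the resource, $J$ is the flux of $u$, and no individual crosses $\partial\Omega$.

When $J=-\mu\nabla u$, the slower diffuser wins [8]. This was recently extended to three species [16], and to any number of species in habitats of limited contrast [20]. When $m>0$ is nonconstant and $J=-\mu(\nabla u-u\nabla\ln m)$, the species $u$ can match the resource exactly. This ideal free strategy excludes the random disperser from all positive initial data [5, 3].

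Cosner [7] proposed that individuals instead move up the gradient of their fitness, that is, of the growth rate they currently experience. Competition between this strategy and random dispersal is described by the following system of Cantrell, Cosner, Lou and Xie [6]:

$$
\begin{cases}
u_t=\nabla\cdot(\mu\nabla u-\alpha u\nabla h)+uh,&\text{in }\Omega\times(0,\infty),\\
v_t=\nu\Delta v+vh,\qquad h=m(x)-u-v,&\text{in }\Omega\times(0,\infty),\\
(\mu\nabla u-\alpha u\nabla h)\cdot n=\nabla v\cdot n=0,&\text{on }\partial\Omega\times(0,\infty),
\end{cases}\tag{1.2}
$$

where $\mu,\nu,\alpha>0$ and $n$ is the outer normal. We work with source–sink habitats:

(H) $\ m\in C^\infty(\bar\Omega)$ changes sign and $\int_\Omega m\,dx>0$.

The available results all favour $u$ when $\alpha$ is large. Without the competitor, the steady state $\tilde u$ approaches the ideal free distribution $\max\{m,0\}$ as $\alpha\to\infty$ [4]. The local stability analysis in [6] shows that strong fitness-dependent dispersal has the advantage over random dispersal. Lou, Tao and Winkler [15] proved global existence in convex domains and ruled out coexistence steady states for large $\alpha$. For related systems in which all species are fitness-driven, or one species is immobile, see [13, 19].

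Since cross-diffusion destroys the comparison principle, these results do not determine the global dynamics of (1.2). To our knowledge the following question has remained open.

(Q) *For fixed $\Omega,m,\mu,\nu$, does $(\tilde u,0)$ attract all positive solutions of (1.2) once $\alpha$ is large enough?*

Our main result, Theorem 4.1, answers (Q) negatively in every smooth bounded domain with $N\ge2$, convex or not, and for all $\mu,\nu>0$. We construct one function $m$ satisfying (H) such that, for every large $\alpha$, an open set of solutions keeps both species at a positive level and never stops oscillating.

The mechanism is as follows. For large $\alpha$, the species $u$ equalizes the fitness over each connected region that it occupies. If such a region joins distant sites, then $v$ is subject to a delayed feedback and can oscillate. This requires some favourable sites to stay free of $u$, which cannot happen at a steady state. We join these sites by a thin ridge of $m$ that ends in a descending zigzag. The oscillation of $v$ tilts the legs of the zigzag in turn. An individual that always moves uphill is then carried, one leg at a time, into a sink.

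Several ingredients have known antecedents. The oscillation is of the type found in the delayed logistic equation (cf. [10]). We obtain it by concentrating capacity near the boundary, a device used for dynamic boundary conditions (cf. [12]). The zigzag is a version of the rocked ratchet of physics [17], and $\int h^2$ is the usual entropy for fitness-driven motion [13].

Section 2 produces a stable periodic solution of an auxiliary nonlocal system. Section 3 builds $m$ from this solution. Section 4 derives the estimates for large $\alpha$ and proves the main result.

## 2. Periodic solutions of an auxiliary system

Fix $p>N+2$ and $\theta$ with $1+N/p<2\theta<2-2/p$. Let $X$ be the fractional power space of order $\theta$ of the Neumann operator $1-\Delta$ in $L^p(\Omega)$. Then $X\subset C^{1+\epsilon}(\bar\Omega)$ for some $\epsilon>0$. Bounded sets of functions in $W^{2,1}_p(\Omega\times(0,T))$ satisfying the Neumann condition are precompact in $C([0,T];X)$.

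Given $\sigma>0$ and smooth functions $\phi>0$, $a>0$, $f\ge0$ with $f\not\equiv0$, we put $q=a\phi-\nu\Delta\phi/\phi$ and consider

$$
\begin{cases}
v_t=\nu\Delta v+v\,(q-av+fc),\qquad \nabla v\cdot n|_{\partial\Omega}=0,\\[1mm]
z'=cz,\qquad c(t)=\sigma-z-\dfrac{\int_\Omega f(v-\phi)}{\int_\Omega f}.
\end{cases}\tag{2.1}
$$

We look for a Hopf bifurcation from the equilibrium $(v,z)=(\phi,\sigma)$.

Let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. Let $w_\lambda$ solve $\nu\Delta w=\lambda w$ in $\Omega$ with $w=1$ on $\partial\Omega$. For a probability density $b\in C_c^\infty(\Omega)$, set $W(\lambda)=\int_\Omega bw_\lambda$. This function is analytic near $\{\operatorname{Re}\lambda\ge0\}$. It is the Laplace transform of the law of a Brownian exit time, so $|W|\le1$ on that half-plane.

**Lemma 2.1.** *There exist $b$ and $s_0,\omega_0>0$ such that the only zeros of $P(\lambda)=\lambda+s_0W(\lambda)$ with $\operatorname{Re}\lambda\ge0$ are the simple zeros $\pm i\omega_0$. Moreover $\beta=i\omega_0/P'(i\omega_0)$ satisfies*

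$$
\operatorname{Re}\beta>0,\qquad \operatorname{Re}\Big[\beta\Big(1+\frac{s_0W(2i\omega_0)}{P(2i\omega_0)}\Big)\Big]>0. \tag{2.2}
$$

*Proof.* We first verify the assertions with $e^{-\sqrt\lambda}$ in place of $W$. The zeros of $\lambda+se^{-\sqrt\lambda}$ in the closed right half-plane satisfy $0<|\lambda|\le s$, and there are none for small $s>0$. A zero $i\omega$ with $\omega>0$ occurs exactly when $\sqrt{\omega/2}\in\frac\pi2+2\pi\mathbb Z$ and $s=\omega e^{\sqrt{\omega/2}}$. The first crossing is therefore at $\omega_0=\pi^2/2$, $s_0=\omega_0e^{\pi/2}$.

There $P'(i\omega_0)=1+\frac\pi4(1+i)$, which gives $\operatorname{Re}\beta>0.4|\beta|$. Also

$$
|s_0e^{-\sqrt{2i\omega_0}}|=\omega_0e^{-(\sqrt2-1)\pi/2}<0.53\,\omega_0 .
$$

The quotient in (2.2) thus has modulus less than $0.53/1.47<0.4$, and (2.2) follows.

For small $d>0$, take $b$ supported in $\{|\delta-d|\le d^{3/2}\}$ with $\|b\|_2\le Cd^{-3/4}$, and put $W_d(\lambda)=W(\nu\lambda/d^2)$. Let $\lambda$ range over a compact subset of $\mathbb C\setminus(-\infty,0]$. Multiply $e^{-\sqrt\lambda\,\delta/d}$ by a fixed cut-off equal to one near $\partial\Omega$. The product solves $\Delta w=\lambda d^{-2}w$ up to an error $O(d^{-1/2})$ in $L^2$. The Dirichlet resolvent has norm $O(d^2)$, so the product differs from $w_{\nu\lambda/d^2}$ by $O(d^{3/2})$ in $L^2$. Hence $W_d\to e^{-\sqrt\lambda}$ locally uniformly in $\mathbb C\setminus(-\infty,0]$.

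For $\operatorname{Re}\lambda\ge0$ we have $|1-e^{-\lambda t}|\le4(1-e^{-|\lambda|t})$. Thus $|1-W_d(\lambda)|\le4(1-W_d(\lambda_0))$ when $|\lambda|\le\lambda_0$. This excludes zeros of $\lambda+sW_d$ in a fixed small half-disc about the origin, for $d$ small and $s$ near $s_0$.

The theorem of Hurwitz and the implicit function theorem now give the assertions for $W_d$, with slightly changed $s_0,\omega_0$. Multiplying $s_0$ and $\omega_0$ by $\nu/d^2$ completes the proof. ∎

Fix this $b$. For small $\ell>0$ choose smooth functions $1\le\phi_\ell\le\ell^{-3/4}$ and $0\le\chi_\ell\le1$ such that

- $\phi_\ell=\ell^{-3/4}$ for $\delta\le\ell$, and $\phi_\ell=1$ for $\delta\ge2\ell$;
- $\chi_\ell=1$ for $\delta\le2\ell$, and $\chi_\ell=0$ for $\delta\ge3\ell$.

Define

$$
f_\ell=\tfrac12(\chi_\ell+\ell^{1/8}b),\qquad
\mathcal A r=\nu\phi_\ell^{-2}\nabla\cdot(\phi_\ell^2\nabla r),\qquad
\mathcal Br=\frac{\int_\Omega f_\ell\phi_\ell r}{\int_\Omega f_\ell}.
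$$

Let $G_\lambda=(\lambda+\sigma-\mathcal A)^{-1}$ with the Neumann condition, and let $\|\cdot\|_\ell$ be the norm of $L^2(\phi_\ell^2dx)$.

We write $F_\ell\Rightarrow(F^\partial,F)$ if $F_\ell$ is bounded in $L^\infty$, $F_\ell\to F$ in $L^2(\Omega)$ as $\ell\to0$, and $\|F_\ell-k_\ell\|_\ell$ is bounded for some constants $k_\ell\to F^\partial$. This convergence is preserved by sums, products and conjugation, and $f_\ell\Rightarrow(\frac12,0)$.

**Lemma 2.2.** *Fix $\sigma>0$. Let $F_\ell\Rightarrow(F^\partial,F)$ and $\lambda_\ell\to\lambda$ with $\operatorname{Re}\lambda>-\sigma$. Then $\mathcal BF_\ell\to\int_\Omega bF$ and $G_{\lambda_\ell}F_\ell\Rightarrow(w^\partial,w)$, where*

$$
w^\partial=\frac{F^\partial}{\lambda+\sigma},\qquad(\lambda+\sigma-\nu\Delta)w=F,\qquad w|_{\partial\Omega}=w^\partial .
$$

*Moreover $\lambda\mathcal BG_\lambda f_\ell$ is bounded uniformly in $\ell$ and in $\operatorname{Re}\lambda\ge0$.*

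*Proof.* The first assertion holds because $\int\chi_\ell\phi_\ell=O(\ell^{1/4})=o(\ell^{1/8})$.

The operator $\mathcal A$ generates a contraction semigroup on $L^\infty$, so $\tilde w_\ell=G_{\lambda_\ell}(F_\ell-k_\ell)$ is bounded. The energy estimate gives $\|\tilde w_\ell\|_\ell+\|\nabla\tilde w_\ell\|_\ell\le C$. Consequently

$$
\int_{\partial\Omega}|\tilde w_\ell|^2\le\frac C\ell\int_{\{\delta<\ell\}}|\tilde w_\ell|^2+C\ell\int_\Omega|\nabla\tilde w_\ell|^2\le C\ell^{1/2}.
$$

Every weak $H^1$ limit lies in $H^1_0$ and solves $(\lambda+\sigma-\nu\Delta)\tilde w=F-F^\partial$. This proves the second assertion.

The last one follows from $\|f_\ell-\frac12\|_\ell\le C$, $\|\lambda G_\lambda r\|_\ell\le\|r\|_\ell$, $|\mathcal Br|\le C\|r\|_\ell$ and $\mathcal B1\to1$. ∎

**Proposition 2.1.** *One can choose $\sigma\in(0,1)$ and $\phi,a,f$ with $a+f<1$ so that (2.1) has a periodic solution $\Gamma=(V,Z)$ with the following properties.*

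1. *$\Gamma$ is exponentially orbitally stable, with asymptotic phase, in $X\times\mathbb R$.*
2. *$V>0$ and $|V-\phi|+|Z-\sigma|\le\sigma/20$.*
3. *$\nabla V$ is not independent of $t$.*

*Proof.* Take $f=f_\ell$, $\phi=2s\phi_\ell$ and $a=\sigma/\phi$, with $s$ near $s_0$ as the bifurcation parameter. Then $a+f<1$ for small $\sigma$ and $\ell$. With $v=\phi(1+r)$ and $z=\sigma+\xi$, system (2.1) becomes

$$
r_t=(\mathcal A-\sigma)r+fc+(fcr-\sigma r^2),\qquad \xi'=\sigma c+c\xi,\qquad c=-\xi-2s\mathcal Br .
$$

Write this as $U'=\mathcal JU+\mathcal N(U,U)$, with $\mathcal N$ symmetric and bilinear. For $\operatorname{Re}\lambda>-\sigma$, the solution of $(\lambda-\mathcal J)(r,\xi)=(F,\gamma)$ is

$$
c=-\frac{\gamma+2s\lambda\mathcal BG_\lambda F}{D(\lambda)},\qquad r=G_\lambda(fc+F),\qquad \xi=-c-2s\mathcal Br, \tag{2.3}
$$

where $D(\lambda)=\lambda+\sigma+2s\lambda\mathcal BG_\lambda f$. The eigenvalues in this half-plane are the zeros of $D$, and simple zeros are simple eigenvalues.

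**Claim 1.** *For small $\sigma$, and then small $\ell$, there is $s$ near $s_0$ at which the only eigenvalues with $\operatorname{Re}\lambda\ge0$ are a simple pair $\pm i\omega$. This pair crosses the imaginary axis transversally.*

By Lemma 2.2, the zeros of $D$ with $\operatorname{Re}\lambda\ge0$ stay bounded as $\ell\to0$, and

$$
(\lambda+\sigma)D(\lambda)\to E_\sigma(\lambda):=(\lambda+\sigma)^2+s\lambda W(\lambda+\sigma)
$$

locally uniformly. The zeros of $E_\sigma$ with $\operatorname{Re}\lambda\ge0$ satisfy $|\lambda|\le s$, and $E_\sigma\to\lambda(\lambda+sW)$ as $\sigma\to0$. Near the origin $E_\sigma$ has exactly one zero. It is real, and it is negative because $E_\sigma>0$ on $[0,\infty)$. The zero of $\lambda+sW$ at $i\omega_0$ has $d\lambda/ds=\beta/s_0$. Claim 1 now follows from Lemma 2.1, the theorem of Hurwitz and the implicit function theorem.

At this value of $s$, let $U_1=(r_1,\xi_1)=(G_{i\omega}f,\sigma/(i\omega))$ be the eigenvector with $c_1=1$. Put

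$$
U_0=-2\mathcal J^{-1}\mathcal N(U_1,\bar U_1),\qquad U_2=(2i\omega-\mathcal J)^{-1}\mathcal N(U_1,U_1).
$$

Let $\mathfrak c\,U_1$ be the spectral projection of $(F,\gamma)=2\mathcal N(U_1,U_0)+2\mathcal N(\bar U_1,U_2)$ onto $U_1$. By the Hopf theorem [9, 10, 11], if $\operatorname{Re}\mathfrak c<0$ then periodic solutions of arbitrarily small amplitude bifurcate and have property 1.

**Claim 2.** *For small $\sigma$, and then small $\ell$, we have $\operatorname{Re}\mathfrak c<0$.*

Taking the residue in (2.3), we obtain

$$
\mathfrak c=-\frac{\gamma+2si\omega\mathcal BG_{i\omega}F}{D'(i\omega)},
$$

where

$$
F=f(r_0+c_0r_1+r_2+c_2\bar r_1)-2\sigma(r_1r_0+\bar r_1r_2),\qquad \gamma=\xi_0+c_0\xi_1+\xi_2+c_2\bar\xi_1 .
$$

Lemma 2.2 allows us to let $\ell\to0$ in all these quantities. In the limit $r_1^\partial=\frac1{2(i\omega+\sigma)}$.

The right-hand side defining $U_0$ is $(2f\operatorname{Re}r_1-2\sigma|r_1|^2,\,0)$. Its boundary component is $\operatorname{Re}r_1^\partial-2\sigma|r_1^\partial|^2=0$, and its interior component is $O(\sigma)$. Hence $c_0=r_0^\partial=0$ and $r_0,\xi_0=O(\sigma)$. The right-hand side defining $U_2$ is $(fr_1-\sigma r_1^2,\xi_1)$, and $2i\omega\xi_2=\sigma c_2+\xi_1=O(\sigma)$.

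Now let $\sigma\to0$. Then $\gamma$ and the interior component of $F$ tend to zero. With $P_2=P(2i\omega_0)$ and $W_2=W(2i\omega_0)$, formula (2.3) gives the limits

$$
r_1^\partial=\frac1{2i\omega_0},\quad c_2=-\frac{s_0W_2r_1^\partial}{P_2},\quad r_2^\partial=\frac{r_1^\partial}{2P_2},\quad F^\partial=-\frac{i\omega_0+s_0W_2}{8\omega_0^2P_2}.
$$

Since $s_0W(i\omega_0)=-i\omega_0$, it follows that

$$
\mathfrak c\to2\beta F^\partial=-\frac{\beta}{8\omega_0^2}\Big(1+\frac{s_0W_2}{P_2}\Big).
$$

Claim 2 follows from (2.2).

Property 2 holds when the amplitude $\varepsilon$ is small. The first Fourier coefficient of $V$ in time is $\varepsilon\phi r_1+O(\varepsilon^2)$. The function $\phi r_1$ is not constant, since it has size $\ell^{-3/4}$ on most of $\{\delta<\ell\}$ and is bounded independently of $\ell$ on $\{\delta>2\ell\}$. This gives property 3. ∎

## 3. Construction of the resource function

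From now on the objects of Proposition 2.1 are fixed. By property 3 there are a ball $B\Subset\Omega$, a unit vector $\mathbf e$, numbers $k_0\in\mathbb R$ and $\rho\in(0,\frac12)$, and time intervals $I_\pm$ of positive length such that

$$
\pm(\mathbf e\cdot\nabla V-k_0)\ge4\rho\quad\text{in }B\times I_\pm. \tag{3.1}
$$

Put $K=\max|\nabla V|+1$, and fix $L\ge6$ with $q/a\ge-L+1$. Let $\Pi$ be smooth and nondecreasing, with $\Pi(s)=s$ for $s\ge-L-1$ and $\Pi(s)=-L-2$ for $s\le-L-\frac52$.

For each large integer $j$ we construct a function $m=m_j$ and three regions. The species $u$ will occupy $\Omega_1$ at a density near $\sigma_1:=\sigma$, and $\Omega_2$ at a density near $\sigma_2:=j$. It will be almost absent from a tube $\Omega_3$.

**Step 1: the geometry.** Working in the cubes of a fine grid, use Vitali's covering theorem to choose finitely many disjoint closed balls and circular cylinders in $\Omega$, of diameter at most $1/j$. Since $a+f<1$, we can arrange that the indicator functions of the union of the balls and of the union of the cylinders converge weakly-$*$ to $f$ and $a$, respectively. Choose a further small closed ball $B_j\subset B$ disjoint from them.

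As $N\ge2$, removing finitely many disjoint smooth closed cells does not disconnect $\Omega$. We may therefore join the balls by necks of total measure at most $1/j$ into a smooth domain $\Omega_1$, diffeomorphic to a ball, whose closure avoids the cylinders and $B_j$.

For the same reason there is a smooth simple arc in $\Omega\setminus\bar\Omega_1$ which starts outside the cylinders, meets each cylinder exactly along its axis, and finally runs straight to the centre of $B_j$ in the direction $\mathbf e$. Let $y$ be its arc length. Choose a smooth height $A(y)$ on it with $A(0)=-L-3$, $A'\ge4K$, and $A\ge\max|q/a|$ from the first cylinder onwards.

**Step 2: the zigzag.** Continue the arc inside $B_j$ by parallel straight legs of a fixed small length $l_0\le1/(24K)$. Their directions are alternately $\mathbf e$ and $-\mathbf e$, and they are joined by smooth turns of length at most $\rho l_0/(16K)$. Extend $A$ smoothly so that

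$$
A'=4K\ \text{ on the turns},\qquad \pm k_0-\rho\le A'\le4K\ \text{ on legs of direction }\pm\mathbf e. \tag{3.2}
$$

We take $A'=\pm k_0-\rho$ except very near the ends of the legs. Over two consecutive legs and turns, $A$ then decreases by at least $\rho l_0$ and varies by at most $\frac12$.

We stop at the end of the first turn at which $A\le-2$. Only finitely many legs are needed, and they fit into $B_j$ if their spacing is small. We finish with a piece of arc on which $A'$ changes to values at most $-4K$ while $-4\le A\le-1$, and stays so until $A=-L-3$.

Choose closed intervals $J_1<\dots<J_M$ of positive length in the variable $y$, with $J_1$ just before the first leg and one interval in each turn.

**Step 3: the tube.** Let $r$ be the distance to the arc in normal coordinates, and let $\Omega_3=\{r<R(y)\}$. Here $R$ is smooth and equals a small number $3r_0$ off the axes of the cylinders. On each axis it lies between $3r_0$ and the radius of the cylinder, and equals that radius except on short end portions. For small $r_0$ the coordinates are valid, $\nabla y\perp\nabla r$, and $|\nabla y|\ge\frac12$.

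Let $A_0\le A$ be smooth and equal to $A$ off the axes. On each axis, except on the end portions, let it equal the value of $q/a$ at the centre of the cylinder. In $\Omega_3$ define

$$
m=\Pi\Big(A(y)-\chi(r/r_0)\,[A(y)-A_0(y)]-4K\beta_0(r)-\Lambda\big(r/R(y)\big)\Big). \tag{3.3}
$$

The functions $\chi,\beta_0,\Lambda$ are smooth and nondecreasing, and

- $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$;
- $\beta_0=0$ near $0$, $\beta_0(r)\le r$, and $\beta_0'=1$ on $[r_0,\infty)$;
- $\Lambda=0$ on $[0,1-\epsilon]$ and $\Lambda(1)\ge\max A+L+3$.

The bounds $-L-2\le m\le\max A$ do not depend on $r_0$, on $\epsilon$, or on the length of the end portions. Taking these three small, we obtain $4Kr_0\le1$ and $\|m-q/a\|_{L^p(\Omega_3)}\to0$ as $j\to\infty$.

**Step 4: the occupied regions.** The set $\Omega\setminus(\bar\Omega_1\cup\bar\Omega_3)$ is connected. Let $\Omega_2$ be a smooth connected domain, compactly contained in it and filling it up to measure $1/j$.

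For $i=1,2$ let $d_i$ be the signed distance to $\partial\Omega_i$, positive outside. Choose disjoint collars $\Sigma_i=\{0\le d_i<\epsilon_i\}$ of measure at most $j^{-3p}$, away from $\bar\Omega_3$ and $\partial\Omega$. On $\Omega_i\cup\Sigma_i$ set

$$
m=\Pi\big(\phi+\sigma_i-\Lambda_i(d_i)\big).
$$

Here $\Lambda_i$ is smooth, nondecreasing and zero on $(-\infty,-\epsilon_i]$. It satisfies $\Lambda_i(0)\le\min\{\sigma/20,1/j\}$, $\Lambda_i'\ge4K+\max|\nabla\phi|$ on $[0,\epsilon_i]$, and $\Lambda_i(\epsilon_i)\ge\max\phi+\sigma_i+L+3$. Everywhere else put $m=-L-2$.

Let $\Omega_i^+$ be the part of $\Omega_i\cup\Sigma_i$ where $m\ge-L-1$, and let $\Omega_3^+$ be the corresponding part of $\Omega_3$. Set

$$
S_0=\Omega_3^+\cap\{y\le\max J_1\},\qquad S_k=\Omega_3^+\cap\{\min J_k\le y\le\max J_{k+1}\}\quad(1\le k<M).
$$

**Lemma 3.1.** *For large $j$ the function $m$ satisfies (H), is constant near $\partial\Omega$, and has the following properties. In (ii) and (iii), $v$ is any function with $|\nabla v|\le K$.*

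*(i) As $j\to\infty$, we have $1_{\Omega_1}\rightharpoonup f$, $1_{\Omega_2}\rightharpoonup1-a-f$ and $1_{\Omega_3}\rightharpoonup a$ weakly-$*$, and $\|m-q/a\|_{L^p(\Omega_3)}\to0$.*

*(ii) $\nabla m\cdot\nabla(m-v)\ge1$ on $\{-L-1\le m\le-L\}$. For $i=1,2$, $\nabla d_i\cdot\nabla(m-v)\le-1$ on $\Omega_i^+\cap\Sigma_i$.*

*(iii) $\nabla y\cdot\nabla m\ge0$ and $\nabla y\cdot\nabla(m-v)\ge\frac12$ on $\Omega_3^+\cap\{y\in J_k\}$. Moreover $m\le-1$ on $\Omega_3\cap\{y\ge\min J_M\}$.*

*(iv) For each $0\le k<M$, one of the intervals $I_\pm$ has the following property. If $t$ lies in it and $|\nabla v-\nabla V(t)|\le\rho$, then $|\nabla(m-v)|\ge\rho$ on $S_k$.*

*Proof.* Assertion (i) and the statements about the collars hold by construction. Also $\int m\ge j|\Omega_2|-C$, so (H) holds.

In $\Omega_3^+$, formula (3.3) gives $\partial_rm\le-4K$ for $r\ge r_0$. For $r\le r_0$ it gives $\partial_ym=A'$ and $m\ge A-1$. Since $|A'|\ge4K$ wherever $A\le-L+1$, we have $|\nabla m|\ge2K$ on $\{-L-1\le m\le-L\}$. This proves (ii). In the same way $|\nabla m|\ge2K$ on $S_0$, which proves (iv) for $k=0$.

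For $y\ge\min J_1$ we have $\nabla y\cdot\nabla m=A'|\nabla y|^2$ on the whole cross-section of $\Omega_3^+$. This gives (iii), and also $|\nabla(m-v)|\ge K$ on the turns. On a leg of direction $\pm\mathbf e$ and for $t\in I_\mp$, (3.1) and (3.2) give $\pm\mathbf e\cdot\nabla(m-v)\ge2\rho$. Each $S_k$ with $k\ge1$ contains only one leg, so (iv) follows. ∎

## 4. Coexistence for large advection rate

Since $m$ is constant near $\partial\Omega$, the boundary conditions in (1.2) are Neumann conditions. Let $\mathcal X$ be the set of nonnegative pairs in $C^2(\bar\Omega)^2$ that satisfy them. The diffusion matrix of (1.2) is triangular. By Amann's theory [2], data in $\mathcal X$ therefore have a unique maximal nonnegative classical solution, which continues as long as it stays bounded.

### 4.1. Preliminary results

We begin with some notation. Let $p_0=1$ and $p_{l+1}=(p_l+2)(1+2/N)$. Fix $l_*$ with $(1+2/N)^{l_*}\ge12$, and an integer $p_*\ge p_{l_*}+1$.

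Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We take $\vartheta'$ to be the $p_*$-th power of a smooth nonnegative function, so that

$$
|\vartheta''|\le C(\vartheta')^{1-1/p_*}. \tag{4.1}
$$

For $i=1,2,3$ let $\zeta_i=\vartheta(m+L+1)$ on $\Omega_i^+$ and $\zeta_i=0$ elsewhere. Write $g=m-v$, so that $h=g-u$, and let $\langle\cdot\rangle_i$ be the mean over $\Omega_i$. For $i=1,2$ define

$$
z_i=\frac1{|\Omega_i|}\int_\Omega u\zeta_i,\qquad c_i=\langle g\rangle_i-z_i,\qquad Q=\int_\Omega u(1-\zeta_1-\zeta_2).
$$

Let $\mathcal U_\alpha$ be the set of $(u_0,v_0)\in\mathcal X$ such that

$$
\begin{gathered}
u_0<\sigma_i+1\ \text{ on }\bar\Omega_i\ \ (i=1,2),\qquad u_0<\alpha^{-3}\ \text{ on }\bar\Omega\setminus(\Omega_1\cup\Omega_2),\\
\|v_0-V(0)\|_{C^2}+|z_1(0)-Z(0)|+|c_2(0)|<1/j .
\end{gathered}
$$

This set is open in $\mathcal X$. To see that it is nonempty, take $v_0=V(0)$ and $u_0$ compactly supported in $\Omega_1\cup\Omega_2$ with the appropriate means.

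Fix $\eta>0$ so small that $\|(v,z)-\Gamma(t)\|_{X\times\mathbb R}\le\eta$ implies

$$
|v-V(t)|+|z-Z(t)|\le\sigma/20,\qquad v\ge\tfrac12\min V,\qquad|\nabla v-\nabla V(t)|\le\rho. \tag{4.2}
$$

By Proposition 2.1 there are $\eta'\in(0,\eta)$ and $T\ge1$, with $T$ larger than twice the period, such that the following holds.

(S) A solution of (2.1) starting within $\eta'$ of $\Gamma(t_0)$ stays within $\eta/2$ of $\Gamma(t_0+t)$ for $0\le t\le T$. At time $T$ it is within $\eta'/2$ of the orbit of $\Gamma$.

Consider a solution of (1.2) with data in $\mathcal U_\alpha$. Let $[0,t_*)$ be the largest interval on which it exists and satisfies the following conditions.

- (A1) For each integer $l\ge0$ with $lT<t_*$, the point $(v,z_1)(lT)$ is within $\eta'$ of a chosen nearest point $\Gamma(t_l)$ of the orbit. Moreover $(v,z_1)(lT+t)$ is within $\eta$ of $\Gamma(t_l+t)$ for $0\le t\le T$ with $lT+t<t_*$.
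- (A2) $|c_2|\le1$.
- (A3) $Q\le\alpha^{-1/2}$.

For large $j$ and $\alpha$ we have $t_*>0$, and our aim is to show that $t_*=\infty$. On $[0,t_*)$ we have $|\nabla v|\le K$ and

$$
|g-\sigma_i|\le\tfrac{3}{20}\sigma\ \text{ in }\Omega_i,\qquad|c_i|\le1,\qquad z_1\ge\tfrac9{10}\sigma,\qquad z_2\ge j-2. \tag{4.3}
$$

In Lemmas 4.1–4.5, $j$ is large and fixed, $\alpha$ is large, and all times lie in $[0,t_*)$. Positive constants $C,\kappa$ may depend on $j$ and $\mu$, but not on $\alpha$, $t_*$ or the initial data. Put $\mathcal D=\int_\Omega u|\nabla h|^2$.

**Lemma 4.1.** *We have $u\le C$. On every interval $I$ of length at most $2T$,*

$$
\|v_t\|_{L^p(\Omega\times I)}\le C,\qquad\int_I\mathcal D\,dt\le C/\alpha .
$$

*Proof.* In the time $\tau=\alpha t$ the first equation reads

$$
u_\tau=\nabla\cdot\big((\mu/\alpha+u)\nabla u-u\nabla g\big)+uh/\alpha. \tag{4.4}
$$

Here $|\nabla g|\le C$, $h\le C$ and $\int u\le C$. Testing with $u^k$, $k\ge1$, gives

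$$
\frac1{k+1}\frac d{d\tau}\int u^{k+1}+\frac k2\int u^k|\nabla u|^2\le C\int(ku^k+u^{k+1}).
$$

This inequality does not involve $\alpha$. The Gagliardo–Nirenberg inequality and the Moser–Alikakos iteration ([1], [18, Lemma A.1]) give $u\le C$. The bound on $v_t$ then follows from the parabolic $L^p$ estimate [14].

Finally $\nabla u\cdot\nabla h=(\nabla g-\nabla h)\cdot\nabla h\le|\nabla g|^2/4$, so

$$
\frac12\frac d{dt}\int h^2=-\alpha\mathcal D+\mu\int\nabla u\cdot\nabla h-\int uh^2-\int hv_t\le-\alpha\mathcal D+C(1+\|v_t\|_1).
$$

Integration over $I$ completes the proof. ∎

The next lemma keeps $u$ away from the outer part of the collars at all times.

**Lemma 4.2.** *Let $\psi=(u-(g+2)_+)_+$. Then*

$$
\mathcal F:=\int_\Omega\Big(\tfrac12\psi^2+\psi\,(-g-2)_+\Big)\le2\alpha^{-1/4}.
$$

*Proof.* The integrand equals $\frac12(-h-2)_+^2-\frac12(-g-2)_+^2$. Put $\mathcal D_2=\int_{\{h<-2\}}u|\nabla h|^2$. As in the last proof,

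$$
\mathcal F'\le-\alpha\mathcal D_2+C(1+\|v_t\|_1). \tag{4.5}
$$

**Claim.** $\mathcal F\le C\sqrt{\mathcal D_2}+C\alpha^{-1/2}$.

We have $\psi\le u$, and $h<-2$ wherever $\psi>0$. Hence $\int\psi|\nabla h|\le C\sqrt{\mathcal D_2}$.

Let $i\in\{1,2\}$. In $\Omega_i$ we have $\psi=(-h-2)_+$. Since $\langle h\rangle_i\ge c_i\ge-1$ and $h\le C$, the function $\psi$ vanishes on a subset of $\Omega_i$ of measure at least $\kappa$. The Poincaré and trace inequalities in $W^{1,1}(\Omega_i)$ give

$$
\int_{\Omega_i}\psi^2+\int_{\partial\Omega_i}\psi^2\le C\int_{\Omega_i}|\nabla\psi^2|\le C\sqrt{\mathcal D_2}.
$$

In $\Omega_i^+\cap\Sigma_i$, Lemma 3.1(ii) yields

$$
\nabla d_i\cdot\nabla(\psi^2/2)\le\psi|\nabla h|-\psi1_{\{g<-2\}}.
$$

Integrating along the normals issuing from $\partial\Omega_i$, we see that $\Omega_i^+$ contributes at most $C\sqrt{\mathcal D_2}$ to $\mathcal F$. Outside $\Omega_1^+\cup\Omega_2^+$ the integrand is at most $Cu$, and (A3) applies. This proves the claim.

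Initially $\mathcal F\le C\alpha^{-3}$. On an interval of length $s$ where $\mathcal F\ge\alpha^{-1/4}$, the claim gives $\mathcal D_2\ge\kappa\alpha^{-1/2}$. By (4.5) and Lemma 4.1, the increase of $\mathcal F$ over such an interval is at most

$$
-\kappa\alpha^{1/2}s+C(s+\sqrt s)\le C\alpha^{-1/2}.
$$

The lemma follows. ∎

**Lemma 4.3.** *Let $E=\bar\Omega_3\cup\{-L-1\le m\le-L\}$. Then $\int_Eu^{p_*}\le C\alpha^{-3}$.*

*Proof.* Let $O$ be obtained from $\Omega$ by deleting the points of $\Omega_1^+\cup\Omega_2^+$ where $m\ge-L+1$. It is an open neighbourhood of the compact set $E$. We have $\int_Ou\le\mathcal F+Q\le3\alpha^{-1/4}$, and $u_0\le\alpha^{-3}$ in $O$.

Fix a time $\tau_0>0$ in (4.4). Take finitely many nested cylinders

$$
\mathcal C_l=O_l\times\big((\tau_0-2^{-l},\tau_0)\cap(0,\infty)\big),\qquad O=O_0\Supset O_1\Supset\dots\supset E .
$$

Let $\chi$ be a cut-off equal to one on $\mathcal C_{l+1}$ and vanishing near $\partial O_l$ and for $\tau\le\tau_0-2^{-l}$. Put $Y_l=\iint_{\mathcal C_l}u^{p_l}$. Testing (4.4) with $\chi^2u^{p_l}$, and using Young's inequality and $u\le C$, we obtain

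$$
\sup_{\tau\le\tau_0}\int\chi^2u^{p_l+1}+\iint_{\mathcal C_l}\big|\nabla(\chi u^{(p_l+2)/2})\big|^2\le C(Y_l+\alpha^{-6}). \tag{4.6}
$$

The term $\alpha^{-6}$ accounts for the initial data. The parabolic Sobolev inequality, applied to $\chi u^{(p_l+2)/2}$, gives

$$
Y_{l+1}\le C(Y_l+\alpha^{-6})^{1+2/N}.
$$

Since $Y_0\le3\alpha^{-1/4}$, we get $Y_{l_*}\le C\alpha^{-3}$. One more use of (4.6) proves the lemma. ∎

We can now show that the zigzag empties the tube.

**Lemma 4.4.** *With $\gamma=\frac5{2(p_*-1)}\in(0,\frac12)$, we have $Q\le C\alpha^{-1/2-\gamma}$.*

*Proof.* For $1\le k\le M$ let $\vartheta_k(y)$ be an affine rescaling of $\vartheta$ that rises from $0$ to $1$ across $J_k$. Put $\vartheta_0=1$ and $\vartheta_{M+1}=0$.

**Claim 1.** *If $\zeta$ is one of $\zeta_1,\zeta_2,\zeta_3\vartheta_0,\dots,\zeta_3\vartheta_M$, then*

$$
\frac d{dt}\int u\zeta\ge\int uh\zeta-C\alpha^{-2}. \tag{4.7}
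$$

Integration by parts gives

$$
\frac d{dt}\int u\zeta=\int uh\zeta+\alpha\int u\Big[\nabla g\cdot\nabla\zeta+\Big(\frac u2+\frac\mu\alpha\Big)\Delta\zeta\Big].
$$

Consider $\zeta=\zeta_3\vartheta_k$. The cases $\zeta_1,\zeta_2$ are the same as $k=0$. In $\Omega_3$ put $\Theta=\vartheta'(m+L+1)\vartheta_k+\zeta_3\vartheta_k'$, which is supported in $E$.

Lemma 3.1(ii) and (iii) give $\nabla g\cdot\nabla\zeta\ge\Theta/2$. They also show that the mixed term $2\nabla\zeta_3\cdot\nabla\vartheta_k$ in $\Delta\zeta$ is nonnegative. Hence $\Delta\zeta\ge-C\Theta^{1-1/p_*}$ by (4.1). By Young's inequality the bracket is at least $-C(u^{p_*}+\alpha^{-p_*})1_E$. Claim 1 follows from Lemma 4.3.

**Claim 2.** *For $0\le k<M$ put $\chi_k=\zeta_3(\vartheta_k-\vartheta_{k+1})\ge0$. Every time interval of length $2T$ contains a time at which $\int u\chi_k\le C\alpha^{-1/2-\gamma}$.*

The function $\chi_k$ is supported in $S_k$. By (A1) and Lemma 3.1(iv), the interval contains a subinterval of length at least $\min|I_\pm|$ on which $|\nabla g|\ge\rho$ in $S_k$. The field $\nabla g$ is uniformly Hölder continuous in $x$. Mollifying it at a fixed scale, we obtain a field $\mathbf b$, bounded in $C^1$, with $\mathbf b\cdot\nabla g\ge\kappa$ in $S_k$. Since $\nabla g=\nabla h+\nabla u$,

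$$
\kappa\int u\chi_k\le\int u\chi_k\,\mathbf b\cdot\nabla h-\frac12\int u^2\,\nabla\cdot(\chi_k\mathbf b)\le\frac\kappa2\int u\chi_k+C\mathcal D+C\int_{\Omega_3}u^2 .
$$

Interpolation between (A3) and Lemma 4.3 gives $\int_{\Omega_3}u^2\le C\alpha^{-1/2-\gamma}$. Averaging over the subinterval and using Lemma 4.1 proves Claim 2.

Now put

$$
\Phi_k=1-\zeta_1-\zeta_2-\zeta_3\vartheta_k\ge0,\qquad Q_k=\int u\Phi_k\qquad(0\le k\le M+1).
$$

Then $Q_{M+1}=Q$ and $Q_k(0)\le C\alpha^{-3}$. From $\frac d{dt}\int u=\int uh$, the bound $h\le m$ and (4.7),

$$
Q_k'\le\int um\Phi_k+C\alpha^{-2}. \tag{4.8}
$$

Since $m\le-L$ on the support of $\Phi_0$, we get $Q_0\le C\alpha^{-2}$.

Suppose that $Q_k\le C\alpha^{-1/2-\gamma}$ on $[0,t_*)$ for some $k<M$. We have $Q_{k+1}=Q_k+\int u\chi_k$. Given $t$, Claim 2 therefore provides $t'\in[t-2T,t]$ with $Q_{k+1}(t')\le C\alpha^{-1/2-\gamma}$. If $t\le2T$ we take $t'=0$ instead. Gronwall's inequality in (4.8) gives the same bound at time $t$, with a larger constant. By induction $Q_M\le C\alpha^{-1/2-\gamma}$.

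Finally, $m\le-1$ on the support of $\Phi_{M+1}-\Phi_M$. Thus (4.8) gives $Q'\le-Q+CQ_M+C\alpha^{-2}$, and the lemma follows. ∎

It remains to identify the fitness. Below, $\varepsilon_j$ denotes numbers that depend only on $j$ and tend to zero as $j\to\infty$. The symbol $o(1)$ denotes terms that tend to zero as $\alpha\to\infty$ for fixed $j$ and $\mu$, uniformly in time and in the data.

**Lemma 4.5.** *Let $H=c_11_{\Omega_1}+c_21_{\Omega_2}+(q/a-v)1_{\Omega_3}$. On every interval $I=[s,t]$ of length at most $2T$, and for $i=1,2$,*

$$
\|h-H\|_{L^p(\Omega\times I)}+\Big|z_i(t)-z_i(s)-\int_Ic_iz_i\Big|\le\varepsilon_j+o(1). \tag{4.9}
$$

*Moreover $|c_2|\le\varepsilon_j+o(1)$.*

*Proof.* Lemmas 4.1 and 4.2 give $\|\psi\|_p=o(1)$. In the collars $u\le(g+2)_++\psi$ and $|g|=O(j)$, while $|\Sigma_i|\le j^{-3p}$. So, up to $o(1)$, the quantities $\|h\|_{L^p(\Sigma_i)}$, $j\int_{\Sigma_i}u$ and $\int_{\Sigma_i}u|h|$ are at most $\varepsilon_j$. In particular

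$$
0\le\langle h\rangle_i-c_i=z_i-\langle u\rangle_i\le\varepsilon_j/j+o(1). \tag{4.10}
$$

In $\Omega_i$ consider $\varphi=(\min_{\bar\Omega_i}g-h)_+\le u$. By (4.3) and (4.10),

$$
\langle\varphi\rangle_i\ge\langle u\rangle_i-\tfrac3{10}\sigma\ge\tfrac12\sigma .
$$

Also $\int_{\Omega_i}|\nabla\varphi^{3/2}|^2\le\frac94\mathcal D$. By Poincaré's inequality, $\|\varphi^{3/2}-k^{3/2}\|_{L^2(\Omega_i)}^2\le C\mathcal D$ for some number $k\ge\sigma/2$. Since $h$ is bounded, we have the pointwise bound $|\min_{\bar\Omega_i} g-h-k|\le C|\varphi^{3/2}-k^{3/2}|$. Therefore

$$
\int_{\Omega_i}|h-\langle h\rangle_i|^2\le C\mathcal D. \tag{4.11}
$$

Outside $\Omega_1\cup\Omega_2$ and the collars, $u=o(1)$ in $L^p$ by (A3). In that region either $x\in\Omega_3$, or $m=-L-2$, and the latter set has measure at most $\varepsilon_j$. Together with Lemma 3.1(i), Lemma 4.1, (4.10) and (4.11), this bounds the first term of (4.9).

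The defects $\frac d{dt}\int u\zeta_i-\int uh\zeta_i$, $i=1,2$, are at least $-C\alpha^{-2}$ by (4.7). Their sum is $\int uh\Phi_{M+1}-Q'$, whose integral over $I$ is $o(1)$. Hence each defect has integral $o(1)$. By (4.10), (4.11) and the collar estimates, we may replace $\int uh\zeta_i$ by $|\Omega_i|c_iz_i$ in the time integral, with error $\varepsilon_j+o(1)$. This proves (4.9).

Since $H$ is bounded independently of $j$, (4.9) and the parabolic $L^p$ estimate give

$$
\|v\|_{W^{2,1}_p(\Omega\times I)}\le C_0, \tag{4.12}
$$

where $C_0$ is independent of $j$ and of large $\alpha$.

By (4.9), the function $c_2$ satisfies the integrated form of $c_2'=-z_2c_2-\langle v_t\rangle_2$, up to an error $\varepsilon_j+o(1)$. We use variation of constants from $s=\max\{0,t-1\}$, together with $z_2\ge j-2$ and (4.12), to get

$$
|c_2(t)|\le e^{-(j-2)(t-s)}|c_2(s)|+O(j^{-1/2})+2\varepsilon_j+o(1).
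$$

As $|c_2(0)|<1/j$ and $|c_2|\le1$, the last assertion follows. ∎

### 4.2. Main results

**Theorem 4.1.** *Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded domain and let $\nu>0$. There exist a function $m$ satisfying (H) and constants $\kappa_0,T>0$ with the following property. For every $\mu>0$ there is $\alpha_0$ such that, for all $\alpha\ge\alpha_0$ and all initial data in a nonempty open set $\mathcal U_\alpha\subset\mathcal X$, the solution of (1.2) is global and bounded. For all $t\ge0$ it satisfies*

*(i) $\displaystyle\int_\Omega u(x,t)\,dx\ge\kappa_0$ and $\displaystyle\min_{\bar\Omega}v(\cdot,t)\ge\kappa_0$;*

*(ii) $\displaystyle\max_{t_1,t_2\in[t,t+2T]}\|v(\cdot,t_1)-v(\cdot,t_2)\|_{L^\infty(\Omega)}\ge\kappa_0$.*

*Proof.* We keep the notation of Section 4.1. For each large $j$, choose $\alpha_0(j,\mu)$ so large that for $\alpha\ge\alpha_0(j,\mu)$ the preceding lemmas apply, the terms $o(1)$ in Lemma 4.5 are at most $1/j$, and Lemma 4.4 gives $Q\le\frac12\alpha^{-1/2}$.

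**Claim.** *For all large $j$, all $\mu>0$ and all $\alpha\ge\alpha_0(j,\mu)$, the following holds. On each interval $[lT,(l+1)T]\cap[0,t_*)$, the pair $(v,z_1)$ is within $\eta'/4$ of the solution of (2.1) that has the same value at $t=lT$.*

Suppose that this fails along a sequence $j\to\infty$. Translate the intervals so that they start at $0$. Along a subsequence their lengths converge to some $T'\le T$, and we extend $(v,z_1)$ by its final value where necessary. By (4.12) and (4.9), a further subsequence of $(v,z_1)$ converges in $C([0,T];X\times\mathbb R)$ to some $(v,z)$.

Lemma 3.1(i) and the definition of $m$ in $\Omega_1$ give

$$
c_1\to c=\sigma-z-\frac{\int f(v-\phi)}{\int f}\quad\text{uniformly.}
$$

Lemma 4.5 gives $c_2\to0$, and hence

$$
vh\rightharpoonup v\,(fc+q-av)\quad\text{weakly in }L^p.
$$

Passing to the limit in the equation for $v$ and in (4.9), we find that $(v,z)$ solves (2.1) on $[0,T']$. This contradicts uniqueness and continuous dependence for (2.1), and the claim is proved.

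Fix $j$ so large that the claim holds and Lemma 4.5 gives $|c_2|\le\frac12$. This choice does not depend on $\mu$ or $\alpha$. Let $m=m_j$ and $\alpha\ge\alpha_0(j,\mu)$.

Suppose that $t_*<\infty$. The solution is bounded on $[0,t_*)$, so it extends beyond $t_*$. Conditions (A2) and (A3) hold strictly at $t_*$. By the claim and (S), the distance from $\Gamma(t_l+t)$ in (A1) is at most $3\eta/4$. At each positive multiple of $T$ up to $t_*$, the distance from the orbit is at most $3\eta'/4$. So (A1)–(A3) persist beyond $t_*$, which is a contradiction. Hence $t_*=\infty$.

Assertion (i) follows from (4.2) and (4.3). By (A1) and (3.1), every interval of length $2T$ contains times $t_1,t_2$ with

$$
\mathbf e\cdot\nabla\big(v(\cdot,t_1)-v(\cdot,t_2)\big)\ge6\rho\quad\text{in }B.
$$

Integrating along a diameter of $B$ gives (ii). ∎

The set $\mathcal U_\alpha$ contains strictly positive data. We therefore obtain the answer to (Q).

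**Corollary 4.1.** *For the function $m$ of Theorem 4.1 and all $\alpha\ge\alpha_0$, no steady state of (1.2) attracts all positive solutions, or even a dense set of them. In particular $(\tilde u,0)$ is not globally asymptotically stable.*

**Remark 4.1.** We close with some comments on the scope of these results.

- The habitat, the persistence level and the size of the oscillation do not depend on $\alpha$. The coexistence is therefore different from the steady coexistence at intermediate $\alpha$ found in [6], and it does not fade as $\alpha\to\infty$.
- The theorem is consistent with the results on steady states in [6, 15]. It shows that the invasion analysis and the absence of coexistence steady states do not decide the outcome of competition in (1.2).
- We prove that the solutions oscillate forever and that $(v,z_1)$ stays near the periodic orbit $\Gamma$. We do not prove that they converge to a periodic solution of (1.2).
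- The construction uses $N\ge2$ for the connecting necks and the zigzag, and it produces a sign-changing $m$. Question (Q) on an interval, or for strictly positive $m$, is not decided here.
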